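\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\dd{\,\mathrm d}
\newcommand\cK{\mathcal K}
\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cBM{c_{\mathrm{BM}}}
\newcommand\cring{c_{\mathrm{ring}}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\osc}{osc}

\title{Fractal current of the optimal backflow state on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

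\begin{document}
\maketitle

\begin{abstract}
A free quantum particle on a ring can carry probability backwards although its angular momentum is non-negative. In this paper, we determine the regularity of the probability current of the state that maximizes this backflow. We show that the maximum over all states and time windows is attained, that the state is unique for each optimal window, and that its Fourier coefficients behave like a nonzero quadratic chirp divided by $m^2$. It follows that the current has Higuchi dimension $7/4$ on every time interval, the value conjectured by Goussev, Quinque, Joo and Burbanks. The current is nevertheless not a continuous curve: its graph is dense in the plane. As an application, we prove a box-counting law with exponent $7/4$ for its truncations.
\end{abstract}

\tableofcontents

\section{Introduction}

Quantum backflow, first noticed in \cite{Allcock}, is the occurrence of a negative probability current for a free particle whose momentum is non-negative. On the line, the probability that can cross a point backwards during a time window is bounded by a constant $\cBM$ that depends neither on the mass nor on the window \cite{BM}. Its numerical value is close to $0.03845$ \cite{EFV,Penz}, and upper and lower bounds were proved in \cite{TLN}. Goussev \cite{Goussev} found that the effect is about three times larger on a ring. This geometry has since been studied for Dirac fermions \cite{PPR}, for identical particles \cite{BG} and for arbitrary distributions of angular momentum \cite{KPG}.

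The current of the optimal state on the ring is very irregular in time. Goussev, Quinque, Joo and Burbanks \cite{GQJB} conjectured that, for the states maximizing the backflow, the current as a function of time is a fractal curve of dimension $7/4$. They gave numerical and heuristic evidence, together with an explicit trial state reaching more than $95\%$ of the optimal value.

Fractals produced by the periodic Schr\"odinger equation are well documented. They were predicted for discontinuous initial data in \cite{Berry} and established in \cite{Rodnianski} (see also \cite{ES}). For the series $\sum m^{-s}e^{im^2t}$, box dimensions of graphs were computed in \cite{CC} and local regularity was studied in \cite{Jaffard,SU}. The increments of Riemann's case $s=2$ are treated in \cite{BEV}, and the unbounded case $s=1$ in \cite{CCU}.

In these works, however, the coefficients or the singularities of the data are known in advance. The optimal backflow state is only defined by a variational problem, in which the length of the time window is itself unknown. To our knowledge, no proof of its irregularity was available.

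\medskip

Let us describe this problem. In suitable units, a state of non-negative angular momentum is a unit vector $c=(c_m)_{m\ge0}$, and its current at a fixed point of the ring is
\[
j(t)=\frac1\pi\Re\Big(\overline{\sum_{m\ge0}c_me^{-im^2t}}\ \sum_{m\ge0}mc_me^{-im^2t}\Big).
\]
The maximal backflow is
\[
\cring:=\sup_{\alpha>0}\ \sup_{\|c\|=1}\Big(-\int_{-\alpha}^{\alpha}j(t)\dd t\Big).
\]
Numerically, $\cring\approx0.116816$, at $\alpha\approx0.3704\,\pi$ \cite{Goussev}.

We prove that this double supremum is attained. For an optimal window $\alpha$, the maximizing state is unique up to a phase, it can be chosen real, and
\[
c_m=-\frac{\Im\big(Ae^{i\alpha m^2}\big)}{2\alpha m^2}+O\Big(\frac{\log m}{m^3}\Big),\qquad A\neq0.
\]
The essential point is that the amplitude $A$ does not vanish. We obtain it from a commutator of rank two: if $A$ were zero, any small change of the window would increase the backflow. We then show that, on every interval $I$ and as $h\to0$,
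\[
\int_I|j(t+h)-j(t)|^p\dd t\asymp
\begin{cases}h^{p/4}&\text{if }1\le p<4,\\ h&\text{if }4<p<\infty.\end{cases}
\]
No Diophantine information on $\alpha$ is needed.

The case $p=1$ proves the conjecture for Higuchi's dimension \cite{Higuchi}, the usual fractal dimension of a time series. The notion of dimension matters here. We find that $j$ has logarithmic spikes of both signs in every interval and that its graph is dense in the plane, so that literal box counting gives $2$. For the continuous currents obtained by keeping $M$ modes, box counting does give the exponent $7/4$ down to the scale $M^{-2}$, up to a factor $\log M$. For the Hausdorff dimension we prove only the upper bound $7/4$.

\medskip

The transfer operator and the notions of dimension are presented in section \ref{sec-setting}. The variational problem is studied in section \ref{sec-state}. In section \ref{sec-gauss}, the current is expressed through quadratic Gauss sums, which bounds its increments from above. The matching lower bounds are computed in section \ref{sec-incr}. We collect the results in section \ref{sec-concl} and apply them to the truncated currents.

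\section{Backflow on the ring}
\label{sec-setting}

\subsection{Current and transfer operator}

We consider the equation $i\partial_t\psi=-\partial_x^2\psi$ on $\R/2\pi\Z$ and its solutions
\[
\psi(x,t)=\frac1{\sqrt{2\pi}}\sum_{m\ge0}c_me^{imx-im^2t}.
\]
Let $(e_m)_{m\ge0}$ be the standard basis of $\ell^2$ and let $N$ be the angular momentum, $Ne_m=me_m$. For $c\in\Dom N$, the current $2\Im(\bar\psi\partial_x\psi)$ at $x=0$ is
\begin{equation}\label{eq-current}
j_c=\frac1\pi\Re(\bar u_cv_c),\qquad u_c(t):=\sum_mc_me^{-im^2t},\qquad v_c(t):=\sum_mmc_me^{-im^2t}.
\end{equation}
Since $\Dom N\subset\ell^1$, the function $u_c$ is continuous, while $v_c\in L^2(\R/2\pi\Z)$. Integration gives
\begin{equation}\label{eq-transfer}
\int_{-\alpha}^\alpha j_c(t)\dd t=\langle c,K_\alpha c\rangle,\qquad K_\alpha:=\frac{2\alpha}\pi N+B_\alpha,
\end{equation}
where $B_\alpha$ has zero diagonal and entries $\frac{\sin(\alpha(m^2-n^2))}{\pi(m-n)}$ for $m\ne n$. For a mass $\mu$, a radius $R$ and a window of duration $T$, the parameter is $\alpha=\hbar T/(4\mu R^2)$.

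Let $H$ be the matrix with zero diagonal and entries $\frac1{\pi(m-n)}$, and let $D_\alpha$ be the diagonal matrix with entries $e^{i\alpha m^2}$. Then
\begin{equation}\label{eq-hilbert}
B_\alpha=\frac1{2i}\big(D_\alpha HD_\alpha^*-D_\alpha^*HD_\alpha\big).
\end{equation}
Hilbert's inequality states that $\|H\|\le1$, so $\|B_\alpha\|\le1$. Therefore $K_\alpha$ is self-adjoint on $\Dom N$, is bounded below by $-1$ and has compact resolvent.

We denote its lowest eigenvalue by $\lambda(\alpha)$, so that $\cring=-\inf\lambda$. The finite-dimensional space of \emph{real} eigenvectors for $\lambda(\alpha)$ is denoted by $E_\alpha$. As $K_\alpha$ is real, the states maximizing the backflow for the window $\alpha$ are the unit vectors of the complexification of $E_\alpha$. We call $\alpha$ an \emph{optimal window} if $\lambda(\alpha)=-\cring$.

\begin{lemma}\label{lem-basic}
The function $\lambda$ is continuous on $(0,\infty)$, vanishes at the multiples of $\pi$ and tends to $0$ at infinity. Moreover,
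\begin{equation}\label{eq-twomodes}
\lambda(\alpha)\le\frac1\pi\Big(\alpha-\sqrt{\alpha^2+\sin^2\alpha}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The family $B_\alpha$ is bounded and strongly continuous, and $(N+1)^{-1}$ is compact. Hence $\alpha\mapsto K_\alpha(N+1)^{-1}$ is norm continuous. By the resolvent identity, so is $\alpha\mapsto(K_\alpha+2)^{-1}$, whose norm is $(\lambda(\alpha)+2)^{-1}$.

If $\alpha\in\pi\Z$, then $B_\alpha=0$. The right side of \eqref{eq-twomodes} is the lowest eigenvalue of the compression of $K_\alpha$ to the span of $e_0,e_1$, as in \cite{Goussev}. Finally, write a unit vector as $c=c_0e_0+c'$ with $c'\perp e_0$. For $\alpha>\pi/2$,
\[
\langle c,K_\alpha c\rangle\ge\Big(\frac{2\alpha}\pi-1\Big)\|c'\|^2-2\|c'\|\ge-\Big(\frac{2\alpha}\pi-1\Big)^{-1}.\qedhere
\]
\end{proof}

\subsection{Dimensions of a graph}

All time intervals below are compact and of positive length. We set $\Delta_hf(t):=f(t+h)-f(t)$, and $\|\cdot\|_p$ is the norm of $L^p(\R/2\pi\Z)$. We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$.

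Higuchi \cite{Higuchi} measures a signal $f$ by summing its absolute increments along a grid of step $h$, dividing by $h$ and averaging over the position of the grid. In continuous time, this length is
\[
\cL_I(f,h):=\frac1{h^2}\int_I|\Delta_hf(t)|\dd t .
\]
The \emph{Higuchi dimension} of $f$ on $I$ is $\lim_{h\to0}\log\cL_I(f,h)/\log(1/h)$, when the limit exists.

The \emph{graph} of a locally integrable real function $f$ is the set of pairs $(t,f(t))$, where $t$ is a Lebesgue point and $f(t)$ is the Lebesgue value. For continuous $f$, we denote by $\cN_I(f,\delta)$ the number of squares of the grid of mesh $\delta$ that meet the graph over $I$. See \cite{DJ} for the general relation between such counts and integral moduli of continuity.

\section{Direct study of the optimal state}
\label{sec-state}

\subsection{The eigenvalue equation at large angular momentum}

Let $c\in E_\alpha$, and define its \emph{amplitude} by
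\[
A(c):=u_c(\alpha)=\sum_nc_ne^{-i\alpha n^2}.
\]
With $a_n:=c_ne^{-i\alpha n^2}$, the eigenvalue equation reads
\begin{equation}\label{eq-eigen}
\Big(\frac{2\alpha m}\pi-\lambda(\alpha)\Big)c_m=-\Im\big(e^{i\alpha m^2}(Ha)_m\big).
\end{equation}
The identity $\frac m{m-n}=1+\frac n{m-n}$ gives
\begin{equation}\label{eq-mH}
m(Ha)_m=\frac{A(c)-a_m}\pi+(HNa)_m .
\end{equation}
Since $Na\in\ell^2$, the right side is bounded, and \eqref{eq-eigen} yields $c_m=O(m^{-2})$. This in turn gives
\[
|(HNa)_m|\lesssim\sum_{n\ge1,\ n\ne m}\frac1{n|m-n|}\lesssim\frac{\log(2m)}m .
\]
Inserting this bound in \eqref{eq-mH} and \eqref{eq-eigen}, we arrive at the following expansion.

\begin{proposition}\label{prop-tail}
For every $\alpha>0$, $c\in E_\alpha$ and $m\ge1$,
\begin{equation}\label{eq-tail}
c_m=-\frac{\Im\big(A(c)e^{i\alpha m^2}\big)}{2\alpha m^2}+O\Big(\frac{\log(2m)}{m^3}\Big),
\end{equation}
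with a constant depending on $\alpha$ and $c$.
\end{proposition}

\subsection{Non-vanishing of the amplitude}

The commutator of $K_\alpha$ with $N$ has rank at most two, a familiar property of Loewner matrices \cite{Donoghue}. Explicitly, for real $c\in\Dom N$,
\begin{equation}\label{eq-comm}
(B_\alpha Nc)_m-m(B_\alpha c)_m=-\frac1\pi\sum_n\sin\big(\alpha(m^2-n^2)\big)c_n=-\frac1\pi\Im\big(A(c)e^{i\alpha m^2}\big).
\end{equation}

\begin{lemma}\label{lem-comm}
Let $c,d\in E_\alpha$.
\begin{enumerate}
\item[(i)] If $A(c)=0$, then $Nc\in E_\alpha$.
\item[(ii)] The complex numbers $A(c)$ and $A(d)$ are linearly dependent over $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A(c)=0$, multiply the $m$-th component of the eigenvalue equation by $m$ and use \eqref{eq-comm}:
\[
\frac{2\alpha}\pi m^2c_m+(B_\alpha Nc)_m=\lambda(\alpha)\,mc_m .
\]
The last two terms form $\ell^2$ sequences, so $Nc\in\Dom N$ and $Nc\in E_\alpha$.

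For (ii), the numbers $\langle K_\alpha d,Nc\rangle$ and $\langle Nd,K_\alpha c\rangle$ are both equal to $\lambda(\alpha)\langle d,Nc\rangle$. In their difference the diagonal parts cancel, and \eqref{eq-comm} gives
\[
0=\langle d,B_\alpha Nc\rangle-\langle Nd,B_\alpha c\rangle=-\frac1\pi\Im\big(A(c)\overline{A(d)}\big).\qedhere
\]
\end{proof}

\begin{definition}
A window $\alpha$ is \emph{regular} if $E_\alpha=\R c$ for a vector $c$ with $A(c)\ne0$.
\end{definition}

\begin{theorem}\label{thm-regular}
A window that is not regular is a strict local maximum of $\lambda$. In particular, every local minimum of $\lambda$ is regular, and so are all windows outside a countable set. Moreover, for every $\alpha>0$, the space $E_\alpha$ contains a vector of nonzero amplitude.
\end{theorem}

\begin{proof}
Suppose that $\alpha$ is not regular. By Lemma \ref{lem-comm}(ii), the real linear map $A$ has rank at most one on $E_\alpha$, so its kernel $E^0$ is not zero. If $E^0$ were invariant under the symmetric operator $N$, it would contain an eigenvector $e_m$ of $N$, because it has finite dimension. This is impossible since $|A(e_m)|=1$. By Lemma \ref{lem-comm}(i), there is therefore $c\in E_\alpha$ such that
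\[
A(c)=0,\qquad d:=Nc\in E_\alpha,\qquad A(d)\ne0 .
\]
This already proves the last assertion.

We now move the window. The current of a real vector is even in $t$. So for real $f,f'\in\Dom N$, polarization of \eqref{eq-transfer} gives
\[
Q_\varepsilon(f,f'):=\langle f,(K_{\alpha+\varepsilon}-K_\alpha)f'\rangle=\frac1\pi\int_\alpha^{\alpha+\varepsilon}\Re\big(\bar u_fv_{f'}+\bar u_{f'}v_f\big)\dd t .
\]
For our two vectors, $v_c=u_d$ is continuous, $u_c'=-iv_d\in L^2$ and $u_c(\alpha)=0$. As $\varepsilon\to0$, the Cauchy--Schwarz inequality gives
\[
\int_{|t-\alpha|\le|\varepsilon|}|v_d|\dd t=o(|\varepsilon|^{1/2}),\qquad\sup_{|t-\alpha|\le|\varepsilon|}|u_c(t)|=o(|\varepsilon|^{1/2}).
\]
Consequently,
\[
Q_\varepsilon(c,c)=o(|\varepsilon|^{3/2}),\qquad Q_\varepsilon(d,d)=o(|\varepsilon|^{1/2}),\qquad Q_\varepsilon(c,d)=\frac\varepsilon\pi|A(d)|^2+o(|\varepsilon|).
\]
The determinant of $Q_\varepsilon$ on the pair $(c,d)$ is thus $-\pi^{-2}|A(d)|^4\varepsilon^2+o(\varepsilon^2)$. It is negative for all small $\varepsilon\ne0$, of either sign. For such $\varepsilon$, there is a unit vector $f\in E_\alpha$ with $Q_\varepsilon(f,f)<0$, and
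\[
\lambda(\alpha+\varepsilon)\le\lambda(\alpha)+Q_\varepsilon(f,f)<\lambda(\alpha).
\]
Finally, a real function of one variable has at most countably many strict local maxima.
\end{proof}

\subsection{Existence of an optimal window}

In view of Lemma \ref{lem-basic}, it remains to control the limit $\alpha\to0$, in which the ring is expected to behave like the line \cite{Goussev}. The kernel
\[
\cK(k,l):=\frac{\sin(k^2-l^2)}{\pi(k-l)}
\]
defines a bounded self-adjoint operator on $L^2(0,\infty)$, by the analogue of \eqref{eq-hilbert} for the Hilbert transform. By definition, the bottom of its spectrum is $-\cBM$. From \cite{TLN} we use only the bound
\begin{equation}\label{eq-TLN}
\cBM<0.08 .
\end{equation}

We first split $\cK$ into a positive kernel and a Hilbert--Schmidt kernel. Let $k_n:=\sqrt{\pi(n+1/2)}$ for $n\ge0$. The partial fraction expansion of the tangent gives $\tan k^2=F(k)+r(k)$, where
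\[
F(k):=\sum_n\frac1{2k_n}\Big(\frac1{k_n-k}-\frac1{k_n+k}\Big),\qquad r(k):=\sum_n\Big(\frac1{k_n(k_n+k)}-\frac1{k_n^2+k^2}\Big).
\]
The function $r$ is smooth on $[0,\infty)$, and
\[
r'(k)=\sum_n\frac{2k}{(k_n^2+k^2)^2}-\sum_n\frac1{k_n(k_n+k)^2}.
\]
In both sums the summand is a decreasing function of $y=n+1/2$, whose integral over $y>0$ equals $2/(\pi k)$. For $k\ge1$, each sum differs from this integral by $O(k^{-2})$. Hence $|r'(k)|\lesssim(1+k)^{-2}$, and the continuous kernel
\[
\cR(k,l):=\cos k^2\cos l^2\,\frac{r(k)-r(l)}{\pi(k-l)}
\]
satisfies
\begin{equation}\label{eq-R}
|\cR(k,l)|\lesssim\frac1{(1+k)(1+l)}.
\end{equation}
Since $\sin(k^2-l^2)=\cos k^2\cos l^2(\tan k^2-\tan l^2)$, the continuous kernel $\cP:=\cK-\cR$ is given, away from the points $k_n$, by
\[
\cP(k,l)=\sum_n\frac{\cos k^2\cos l^2}{2\pi k_n}\Big(\frac1{(k_n-k)(k_n-l)}+\frac1{(k_n+k)(k_n+l)}\Big).
\]
It is therefore positive semidefinite on $[0,\infty)$.

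\begin{theorem}\label{thm-exist}
We have $\liminf_{\alpha\to0}\lambda(\alpha)\ge-\cBM$, and an optimal window exists. Every optimal window is regular and lies outside $\pi\Z$.
\end{theorem}

\begin{proof}
Put $\eta=\sqrt\alpha$, take a unit vector $c\in E_\alpha$, and let $f_\eta$ be the function equal to $\eta^{-1/2}c_m$ on $[m\eta,(m+1)\eta)$. It has norm one in $L^2(0,\infty)$. Denote by $\cP_\eta$ and $\cR_\eta$ the kernels obtained by rounding both variables down to a multiple of $\eta$. Since $(K_\alpha)_{mn}=\eta\,\cK(m\eta,n\eta)$,
\[
\lambda(\alpha)=\langle f_\eta,\cP_\eta f_\eta\rangle+\langle f_\eta,\cR_\eta f_\eta\rangle .
\]
The double integrals converge absolutely because $c\in\ell^1$ and $\sum mc_m^2<\infty$.

Let $\eta\to0$ along a sequence that realizes the lower limit and for which $f_\eta$ converges weakly to some $f$. By \eqref{eq-R} and dominated convergence, $\cR_\eta\to\cR$ in Hilbert--Schmidt norm. The second term thus tends to $\langle f,\cR f\rangle$.

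For a real continuous function $\chi$ with compact support, positivity gives
\[
\langle f_\eta,\cP_\eta f_\eta\rangle\ge2\langle f_\eta,\cP_\eta\chi\rangle-\langle\chi,\cP_\eta\chi\rangle .
\]
For bounded $l$ we have $|\cP(k,l)|\lesssim(1+k)^{-1}$, so $\cP_\eta\chi\to\cP\chi$ in $L^2$. We pass to the limit in $\eta$ and then let $\chi\to f$, using that $\cP$ is a bounded operator. We obtain
\[
\liminf_{\alpha\to0}\lambda(\alpha)\ge\langle f,\cK f\rangle\ge-\cBM\|f\|^2\ge-\cBM .
\]

On the other hand, \eqref{eq-twomodes} gives
\[
\lambda(\pi/3)\le\frac13-\sqrt{\frac19+\frac3{4\pi^2}}<-0.09 .
\]
By \eqref{eq-TLN} and Lemma \ref{lem-basic}, the infimum of $\lambda$ is attained, and not at a multiple of $\pi$. Regularity follows from Theorem \ref{thm-regular}.
\end{proof}

\section{Link with quadratic Gauss sums}
\label{sec-gauss}

\subsection{Decomposition of the current}

For the rest of the paper, we fix $\alpha$ and $c$ such that
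\begin{equation}\label{eq-hyp}
\alpha\notin\pi\Z,\qquad c\in E_\alpha,\qquad\|c\|=1,\qquad A:=A(c)\ne0,
\end{equation}
and we write $u,v,j$ for the functions \eqref{eq-current}. For $1\le M\le\infty$, we denote by $u_M,v_M,j_M$ the same functions for the vector $c$ truncated to the modes $m\le M$. Implicit constants may depend on $\alpha$, $c$, an exponent $p$ and an interval $I$, but never on $M$.

Proposition \ref{prop-tail} gives
\begin{equation}\label{eq-decomp}
v_M(t)=\frac i{4\alpha}\big(A\,\varphi_M(t-\alpha)-\bar A\,\varphi_M(t+\alpha)\big)+w_M(t),\qquad\varphi_M(t):=\sum_{1\le m\le M}\frac{e^{-im^2t}}m,
\end{equation}
where the $m$-th coefficient of $w_M$ is $O(m^{-2}\log(2m))$. The functions $u_M$ and $w_M$ are uniformly bounded. Using $|e^{-im^2s}-1|\le2|m^2s|^{1/3}$, we also get
\begin{equation}\label{eq-holder}
|\Delta_su_M(t)|+|\Delta_sw_M(t)|\lesssim|s|^{1/3}.
\end{equation}
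The leading irregularity of the current will therefore come from the two translates of $\varphi:=\varphi_\infty$.

\subsection{Upper bounds for the increments}

Set
\[
S_y(t):=\sum_{1\le m\le y}e^{-im^2t},\qquad G_L(t):=\max_{y\le L}|S_y(t)|,\qquad g(t):=\lim_{y\to\infty}\frac{S_y(t)}y .
\]
If $t/2\pi$ is irrational, then $g(t)=0$ by Weyl's theorem. If $t=2\pi a/q$ with $a$ and $q\ge1$ coprime, then $g(t)$ is a normalized Gauss sum and $|g(t)|\le\sqrt{2/q}$. Also, $|g(t)|<1$ unless $t\in2\pi\Z$, since in the rational case $g(t)$ is the average of a periodic unimodular sequence.

We use the following classical estimate \cite{FJK,Vaughan}. If $t=2\pi(a/q+\xi)$, with $a,q$ coprime and $|\xi|\le2q^{-2}$, then for all $y\ge1$,
\begin{equation}\label{eq-gauss}
S_y(t)=g(2\pi a/q)\int_0^ye^{-2\pi i\xi z^2}\dd z+O\big(q^{1/2}(1+y|\xi|^{1/2})\big),
\end{equation}
with an absolute constant. In particular, for such $t$,
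\begin{equation}\label{eq-local}
G_L(t)\lesssim Lq^{-1/2}\qquad\text{if }L\ge q .
\end{equation}

Put $\gamma_p:=\min(1/4,1/p)$. The next lemma is a maximal form of Zalcwasser's estimate \cite{Zalcwasser}.

\begin{lemma}\label{lem-G}
For $1\le p<\infty$, $p\ne4$, and $L\ge1$, we have $\|G_L\|_p\lesssim L^{1-2\gamma_p}$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem, $t=2\pi(a/q+\xi)$ with $q\le L$ and $|\xi|\le(qL)^{-1}$. Then \eqref{eq-gauss} gives
\[
G_L(t)\le C\max\big(L^{1/2},\ q^{-1/2}\min(L,|\xi|^{-1/2})\big).
\]
If $y\ge1$ and $G_L(t)>CyL^{1/2}$, we must have $q\le Ly^{-2}$ and $|\xi|\le(qLy^2)^{-1}$. In one period, these conditions define a set of measure $O(y^{-4})$. We integrate this distribution bound, using $G_L\le L$ when $p>4$.
\end{proof}

We now cut $\varphi_M$ into blocks $L/2<m\le L$, where $L$ runs over the powers of two with $1\le L<2M$. By summation by parts, such a block is $O(G_L(t)/L)$. For $|s|\le h$, the function $y\mapsto(e^{-iy^2s}-1)/y$ is bounded by $yh$ and its derivative is bounded by $3h$. So the increment $\Delta_s$ of the block is also $O(LhG_L(t))$. Hence, for $|s|\le h\le1$,
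\begin{equation}\label{eq-blocks}
|\Delta_s\varphi_M(t)|\lesssim\sum_{L\le h^{-1/2}}Lh\,G_L(t)+\sum_{h^{-1/2}<L<2M}\frac{G_L(t)+G_L(t+s)}L .
\end{equation}

\begin{proposition}\label{prop-upper}
The functions $v_M$ are bounded in $L^p$ for every $p<\infty$. For $1\le p<\infty$, $p\ne4$, and $0<h\le1$,
\begin{equation}\label{eq-upper}
\Big\|\Delta_hj_M-\frac1\pi\Re(\bar u_M\Delta_hv_M)\Big\|_p\lesssim h^{1/3},\qquad\|\Delta_hj_M\|_p\lesssim h^{\gamma_p}.
\end{equation}
\end{proposition}

\begin{proof}
For $p\neq4$, Lemma \ref{lem-G} gives $\|\varphi_M\|_p\lesssim\sum_LL^{-2\gamma_p}<\infty$. Together with \eqref{eq-blocks}, it also gives $\|\Delta_h\varphi_M\|_p\lesssim h^{\gamma_p}$. Both bounds pass to $v_M$ by \eqref{eq-decomp} and \eqref{eq-holder}, and the first one extends to $p=4$ by H\"older's inequality. We conclude with \eqref{eq-holder} and the identity
\begin{equation}\label{eq-leibniz}
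\pi\Delta_sj_M(t)=\Re\big(\overline{u_M(t)}\,\Delta_sv_M(t)\big)+\Re\big(\overline{\Delta_su_M(t)}\,v_M(t+s)\big).
\end{equation}
\end{proof}

\section{Computing the increments}
\label{sec-incr}

For lower bounds, we must rule out cancellations between the two translates in \eqref{eq-decomp}, and also in the real part that defines the current. We do so by two exact computations, one on average and one at individual times.

Both use the following elementary fact. Let $(z_m)$ be a bounded sequence with Ces\`aro mean $z$, and let $\Phi$ be piecewise continuous on $[0,\infty)$ and $O(y^{-2})$ at infinity. Then
\begin{equation}\label{eq-cesaro}
\lim_{\eta\to0}\ \eta\sum_{m\ge1}z_m\Phi(m\eta)=z\int_0^\infty\Phi(y)\dd y .
\end{equation}
For the indicator of $[0,Y]$, this is the definition of $z$. The general case follows by uniform approximation by step functions on $[0,Y]$, the tails being $O(1/Y)$.

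\subsection{Quadratic mean}

By \eqref{eq-tail}, the bounded sequence $(m^2c_m)^2$ has Ces\`aro mean
\begin{equation}\label{eq-rho}
\rho:=\frac{|A|^2-\Re\big(\bar A^2g(2\alpha)\big)}{8\alpha^2}.
\end{equation}
This number is positive, because $A\ne0$ and $|g(2\alpha)|<1$.

Let $h\to0$, with $h^{-1/2}\le M\le\infty$. All error terms in this subsection are uniform in such $M$. Write
\[
V:=\Delta_hv_M=\sum_{1\le m\le M}b_me^{-im^2t},\qquad b_m:=mc_m\big(e^{-im^2h}-1\big),\qquad\sigma_M(h):=\sum_{1\le m\le M}|b_m|^2 .
\]
We apply \eqref{eq-cesaro} with $\eta=h^{1/2}$ to $\Phi(y)=4y^{-2}\sin^2(y^2/2)$, whose integral is $\sqrt{2\pi}$, and to its restriction to $[0,1]$. Since $\sigma_M$ increases with $M$, we get
\begin{equation}\label{eq-sigma}
\sigma_\infty(h)\sim\sqrt{2\pi}\,\rho\,h^{1/2},\qquad\sigma_M(h)\asymp h^{1/2}.
\end{equation}

For a fixed integer $k$, the equation $m^2+n^2=k$ has finitely many solutions, and so has $m^2-n^2=k$ if $k\ne0$. As $b_m=O(mh)$, each fixed Fourier coefficient of $V^2$ and of $|V|^2-\sigma_M(h)$ is $O(h^2)$. The $L^1$ norms of these two functions are $O(h^{1/2})$. Approximating a continuous periodic function $\chi$ uniformly by trigonometric polynomials, we deduce
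\[
\int_0^{2\pi}\chi|V|^2=\sigma_M(h)\int_0^{2\pi}\chi+o(h^{1/2}),\qquad\int_0^{2\pi}\chi V^2=o(h^{1/2}).
\]
Now $u$ is continuous and $2(\Re\bar uV)^2=|u|^2|V|^2+\Re(\bar u^2V^2)$. Therefore
\[
\int_0^{2\pi}\chi\,(\Re\bar uV)^2=\frac{\sigma_M(h)}2\int_0^{2\pi}\chi|u|^2+o(h^{1/2}).
\]
Since $(\Re\bar uV)^2\ge0$, this extends to indicators of intervals by approximation from above and below. Moreover, $u_M\to u$ uniformly. With \eqref{eq-upper}, we obtain for every interval $I$
\begin{equation}\label{eq-L2}
\int_I|\Delta_hj_M|^2=\frac{\sigma_M(h)}{2\pi^2}\int_I|u|^2+o(h^{1/2}).
\end{equation}

\begin{proposition}\label{prop-lower}
For every interval $I$, all small $h$ and all $M\in[h^{-1/2},\infty]$,
\[
\int_I|\Delta_hj_M|\gtrsim h^{1/4}.
\]
\end{proposition}

\begin{proof}
The function $u$ is the boundary value, at $z=e^{-it}$, of the nonzero function $\sum c_mz^{m^2}$ of the disc algebra. So it does not vanish identically on any interval. By \eqref{eq-sigma}, \eqref{eq-L2} and the Cauchy--Schwarz inequality,
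\[
h\lesssim\Big(\int_I|\Delta_hj_M|^2\Big)^2\le\int_I|\Delta_hj_M|\ \int_I|\Delta_hj_M|^3 .
\]
The last integral is $O(h^{3/4})$ by Proposition \ref{prop-upper}.
\end{proof}

\subsection{Logarithmic spikes}

Fix $t$, and let $\mu_t(h)$ be the mean of $j$ over $[t,t+h]$. The mean of $|v|$ over this interval is at most $h^{-1/4}\|v\|_4$. Hence, by \eqref{eq-holder},
\[
\mu_t(h)=\frac1\pi\Re\Big(\overline{u(t)}\sum_{m\ge1}mc_me^{-im^2t}\kappa(m^2h)\Big)+O(h^{1/12}),\qquad\kappa(x):=\frac{1-e^{-ix}}{ix}.
\]
By \eqref{eq-tail}, the sequence $m^2c_me^{-im^2t}$ has Ces\`aro mean
\[
Z(t):=\frac i{4\alpha}\big(A\,g(t-\alpha)-\bar A\,g(t+\alpha)\big).
\]
We apply \eqref{eq-cesaro} to $\Phi(y)=(\kappa(y^2)-\kappa(2y^2))/y$, whose integral is $\frac12\log2$ by Frullani's formula. This gives
\begin{equation}\label{eq-spike}
\lim_{h\to0}\big(\mu_t(h)-\mu_t(2h)\big)=\beta(t):=\frac{\log2}{2\pi}\Re\big(\overline{u(t)}Z(t)\big).
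\end{equation}
In particular, $\mu_t(2^{-n})/n\to\beta(t)$. The current thus has a logarithmic spike wherever $\beta(t)\ne0$.

\begin{proposition}\label{prop-spikes}
The function $\beta$ takes both signs in the interior of every interval.
\end{proposition}

\begin{proof}
We have $Z(\alpha)=\frac i{4\alpha}(A-\bar Ag(2\alpha))\ne0$. Let $q$ be a large prime and let $a$ be prime to $q$. Then
\[
g(2\alpha+2\pi a/q)=g(2\alpha)\,g(2\pi a/q).
\]
Indeed, if $\alpha/\pi$ is irrational, both sides vanish. If it is rational, the sequences $e^{-2i\alpha m^2}$ and $e^{-2\pi iam^2/q}$ have coprime periods, and the Chinese remainder theorem applies. By Gauss's evaluation of $g(2\pi a/q)$,
\[
Z(\alpha+2\pi a/q)=Z(\alpha)\Big(\frac{-a}q\Big)\frac{\epsilon_q}{\sqrt q},
\]
where $\big(\frac\cdot q\big)$ is the Legendre symbol, $\epsilon_q=1$ for $q\equiv1\pmod 4$ and $\epsilon_q=i$ for $q\equiv3\pmod4$.

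As $u$ is continuous and does not vanish identically on any interval, the given interval contains an open subinterval on which either the real part or the imaginary part of $\bar uZ(\alpha)$ has a constant nonzero sign. Take $q\equiv1\pmod4$ in the first case and $q\equiv3\pmod4$ in the second. The integers $a$ for which $\alpha+2\pi a/q$ lies in this subinterval form a range of length $\gtrsim q$. By the P\'olya--Vinogradov inequality, the sum of the Legendre symbol over this range is $O(\sqrt q\log q)$. For large $q$, both signs therefore occur.
\end{proof}

\section{Conclusion}
\label{sec-concl}

\subsection{Dimension of the optimal current}

The preceding sections combine into our main result.

\begin{theorem}\label{thm-main}
The supremum $\cring$ is attained. For each optimal window $\alpha$, the maximizing state is unique up to a phase, and its real representatives satisfy \eqref{eq-tail} with a nonzero amplitude. Let $j$ be its current and let $I$ be any interval. Then, as $h\to0$,
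\begin{equation}\label{eq-structure}
\int_I|\Delta_hj|^p\asymp h^{\min(p/4,\,1)}\qquad(1\le p<\infty,\ p\ne4),
\end{equation}
and, with $\rho>0$ given by \eqref{eq-rho},
\begin{equation}\label{eq-exact}
\int_I|\Delta_hj|^2\sim\frac{\rho\,h^{1/2}}{\sqrt{2\pi^3}}\int_I|u|^2 .
\end{equation}
In particular, $\cL_I(j,h)\asymp h^{-7/4}$, and $j$ has Higuchi dimension $7/4$ on $I$.
\end{theorem}

\begin{proof}
The first two assertions follow from Theorem \ref{thm-exist} and Proposition \ref{prop-tail}, and they show that \eqref{eq-hyp} holds. Formula \eqref{eq-exact} follows from \eqref{eq-sigma} and \eqref{eq-L2}. The upper bounds in \eqref{eq-structure} are given by Proposition \ref{prop-upper}. For $p<4$, the lower bound follows from Proposition \ref{prop-lower} and H\"older's inequality.

For $p>4$, choose $t$ in the interior of $I$ with $\beta(t)\ne0$. By \eqref{eq-spike},
\[
\frac1h\int_t^{t+h}\Delta_hj=2\big(\mu_t(2h)-\mu_t(h)\big)\longrightarrow-2\beta(t).
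\]
Jensen's inequality then gives $\int_I|\Delta_hj|^p\gtrsim h$.
\end{proof}

\begin{remark}
The estimates of this section use only \eqref{eq-hyp}. By Theorem \ref{thm-regular}, they therefore hold for at least one maximizing state of every fixed window $\alpha\notin\pi\Z$. Outside a countable set of windows, that state is the only one up to a phase. Note also that \eqref{eq-tail} and $\rho>0$ give $\sum m^2c_m^2<\infty$ and $\sum m^4c_m^2=\infty$. The energy of the optimal state thus has finite mean, as found numerically in \cite{Goussev}, and infinite variance.
\end{remark}

\subsection{Geometry of the graph}

The spikes make $j$ unbounded above and below on every interval. To see that intermediate values are approached as well, we estimate the mean oscillation $\frac1{|J|}\int_J|j-j_J|$, where $j_J$ is the mean of $j$ over an interval $J$. For $\varphi$ itself, mean oscillations are studied in \cite{CCU}.

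\begin{theorem}\label{thm-graph}
For every interval $I$, every $y\in\R$ and every $\varepsilon>0$, the set $\{t\in I:|j(t)-y|<\varepsilon\}$ has positive measure. In particular, the graph of $j$ is dense in $\R^2$, and its intersection with any disc has box dimension $2$. Its Hausdorff dimension is at most $7/4$.
\end{theorem}

\begin{proof}
Let $J$ be an interval of length $\delta\le1$, let $Y\ge1$ and put $L=Y\delta^{-1/2}$. The mean value inequality of Montgomery and Vaughan \cite{MV}, for the frequencies $m^2$ with $m\geq1$, reads
\[
\int_J\Big|\sum_ma_me^{-im^2t}\Big|^2\dd t\lesssim\sum_m|a_m|^2\Big(\delta+\frac1m\Big).
\]
It gives $\delta^{-1}\int_J|\varphi-\varphi_L|^2\lesssim\delta^{1/2}+Y^{-2}$. By summation by parts, $|\varphi_L'|\le2LG_L$.

Suppose that $J$ lies in the set $|t/2\pi-a/q|\le q^{-2}$, with $a,q$ coprime, and that $\delta\le q^{-2}$. Then \eqref{eq-local} shows that the oscillation of $\varphi_L$ on $J$ is $O(Y^2q^{-1/2})$. The mean oscillation of $\varphi$ on $J$ is therefore
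\[
O\big(\delta^{1/4}+Y^{-1}+Y^2q^{-1/2}\big).
\]
We choose first $Y$ and then $q$ large. It follows that every interval contains a subinterval inside which all mean oscillations of $\varphi$ are as small as we wish.

We apply this successively to the two translates in \eqref{eq-decomp}. By \eqref{eq-holder} and $v\in L^4$, the term $w_\infty$ and the variation of $u$ contribute $O(\delta^{1/12})$ to the mean oscillation of $j$. Hence there is an interval $I'\subset I$ such that $j$ has mean oscillation less than $\varepsilon$ on every $J\subset I'$. The mean $j_J$ depends continuously on the endpoints of $J\subset I'$. It is unbounded above and below, by \eqref{eq-spike} and Proposition \ref{prop-spikes}. So $j_J=y$ for some $J\subset I'$, which proves the first assertion.

For the Hausdorff dimension, let $f_n(t)$ be the mean of $j$ over the half-open dyadic interval of length $2^{-n}$ containing $t$. The function $d_n:=|f_{n+1}-f_n|$ is constant on each such interval $J$, and $d_n\le2^n\int_J|\Delta_{2^{-n-1}}j|$ there. We claim that, at every Lebesgue point $t$,
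\begin{equation}\label{eq-often}
|j(t)-f_n(t)|\le3n^2d_n(t)\qquad\text{for infinitely many }n .
\end{equation}
If $n^2d_n(t)\ge1$ infinitely often, this holds because $f_n(t)\to j(t)$. Otherwise $n^{3/2}d_n(t)\to0$, so that $n^{3/2}d_n(t)=\max_{k\ge n}k^{3/2}d_k(t)$ for infinitely many $n$. For these $n$ we have $\sum_{k\ge n}d_k(t)\le3n^{3/2}d_n(t)$, and \eqref{eq-often} follows.

Over a bounded set of times, Proposition \ref{prop-upper} gives $\sum_Jd_n|_J\lesssim2^{3n/4}$. The rectangles $J\times[f_n-3n^2d_n,f_n+3n^2d_n]$ can thus be covered by $O(n^22^{7n/4})$ squares of side $2^{-n}$. By \eqref{eq-often}, for every $n_0$, the squares of the generations $n\ge n_0$ cover the corresponding part of the graph. Since $\sum_nn^22^{(7/4-s)n}<\infty$ for $s>7/4$, the Hausdorff dimension is at most $7/4$.
\end{proof}

We do not know whether the Hausdorff dimension is equal to $7/4$.

\subsection{Application to truncated currents}

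A numerical computation involves finitely many modes, and then the current is a continuous curve. The spikes of $j_M$ have height $O(\log M)$, and they change the box count by at most this factor.

\begin{theorem}\label{thm-box}
For every interval $I$, all small $\delta$ and all finite $M\ge\delta^{-1/2}$,
\[
\delta^{-7/4}\lesssim\cN_I(j_M,\delta)\lesssim\delta^{-7/4}\log M .
\]
In particular, $\log\cN_I(j_M,\delta)/\log(1/\delta)\to7/4$ as $\delta\to0$, whenever $M\ge\delta^{-1/2}$ and $\log\log M=o(\log(1/\delta))$.
\end{theorem}

\begin{proof}
Over an interval $J$ of the grid, the graph of $j_M$ meets $\delta^{-1}\osc_Jj_M+O(1)$ squares, where $\osc_J$ is the difference between the maximum and the minimum on $J$. There are $O(\delta^{-1})$ such intervals.

For $t\in J$ we have $|\Delta_\delta j_M(t)|\le\osc_Jj_M+\osc_{J+\delta}j_M$. Fix an interval $I'$ in the interior of $I$. For small $\delta$, Proposition \ref{prop-lower} gives
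\[
\sum_{J\subset I}\osc_Jj_M\ge\frac1{2\delta}\int_{I'}|\Delta_\delta j_M|\gtrsim\delta^{-3/4}.
\]
This proves the lower bound.

For the upper bound, let $q(t)$ be the least $q\le\delta^{-1/2}$ such that $|t/2\pi-a/q|\le\delta^{1/2}/q$ for some $a$ prime to $q$. It exists by Dirichlet's theorem. In one period, each value of $q$ is taken on a set of measure $O(\delta^{1/2})$, so that
\[
\int_0^{2\pi}q(t)^{-1/2}\dd t\lesssim\delta^{1/4}.
\]
If $|s|\le\delta$, then $|(t+s)/2\pi-a/q|\le2q^{-2}$ for the same fraction. Hence \eqref{eq-local} gives $G_L(t+s)\lesssim Lq(t)^{-1/2}$ for $L>\delta^{-1/2}$. The second sum in \eqref{eq-blocks} has $O(\log M)$ terms, and the first one is controlled by Lemma \ref{lem-G}. We find
\[
\int_0^{2\pi}\sup_{|s|\le\delta}|\Delta_s\varphi_M(t)|\dd t\lesssim\delta^{1/4}\log M .
\]
Since $|v_M|\lesssim\log M$, formulas \eqref{eq-decomp}, \eqref{eq-holder} and \eqref{eq-leibniz} give the same bound for the integral of $\omega(t):=\sup_{|s|\le\delta}|\Delta_sj_M(t)|$. Finally, $\osc_Jj_M\le2\delta^{-1}\int_J\omega$. Summing over the intervals $J$ that meet $I$ yields $\sum_J\osc_Jj_M\lesssim\delta^{-3/4}\log M$, which proves the upper bound.
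\end{proof}

\end{document}
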